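\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.4cm,right=2.4cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\Re}{\operatorname{Re}}

\title{Energy cascades in a fractional quasilinear NLS:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maspero and Murgante showed that the equation
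$\pa_tu=-\im|D|^\alpha u+|u|^2u_x$ on the circle, with $0<\alpha<1$, has
solutions whose $H^s$ norm starts arbitrarily small and becomes arbitrarily
large, provided $s$ is large enough. We give a short, self-contained proof,
valid for every $s>\frac32$. It rests on one explicit approximate solution and
one weighted energy identity, and uses neither normal forms nor
paradifferential calculus.
\end{abstract}

\tableofcontents

\section{Introduction}

A dispersive wave on a compact domain can keep its mass constant while moving
part of it to ever finer scales. Such a transfer is detected by the growth of
high Sobolev norms. For quasilinear equations it is hard to exhibit, because
the solution has to be followed beyond the time granted by the local theory.
Maspero and Murgante \cite{MM} overcame this difficulty for the model
\begin{equation}\label{eq:main}
\pa_tu=-\im|D|^\alpha u+|u|^2u_x,\qquad x\in\T:=\R/2\pi\Z,\qquad\alpha\in(0,1),
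\end{equation}
where $|D|^\alpha$ has symbol $|k|^\alpha$. The purpose of this paper is to
obtain their result by a direct energy argument.

For $u=\sum_{k\in\Z}u_ke^{\im kx}$ we put
$\norm u_s^2:=\sum_k\la k\ra^{2s}|u_k|^2$, with $\la k\ra:=\max(1,|k|)$.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$, $s>\frac32$ and $s_0<s$. For every $0<\delta\le1$ and
$K\ge1$ there are a time $T>0$ and a smooth solution $u$ of \eqref{eq:main} on
$[0,T]\times\T$ with
\[
\norm{u(0)}_s\le\delta,\qquad\norm{u(T)}_s\ge K,\qquad
\sup_{0\le t\le T}\norm{u(t)}_{s_0}\le2\delta .
\]
\end{theorem}

Theorem 1.1 of \cite{MM} is this statement for one sufficiently large $s_0$ and
all $s>3s_0$, so it is contained in Theorem \ref{thm:main}. As in \cite{MM},
our solutions have a small amplitude $\e$ and grow exponentially, from size
$\e^\theta$ to size $\e^{-\theta}$, in a time of order $\e^{-2}\log\e^{-1}$; see
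Proposition \ref{prop:growth}. Unlike \cite{MM}, we do not compute the exponent
$\theta>0$.

The mechanism is the one discovered in \cite{MM}. Two low modes of equal
amplitude form, approximately, the slowly drifting standing wave
$2\e e^{-\im t}\cos(x+\e^2t)$. Seen from the frame $y=x+\e^2t$, high frequencies
are carried by the velocity field $-\e^2(1+2\cos2y)$. This field has attracting
zeros, near which a wave packet is compressed, so that its frequency increases.
Since $\alpha<1$, the group velocity of the packet is too small to let it
escape.

From \cite{MM} we take this picture, the moving frame, the weight $-\sin2y$, the
shape of the initial datum and the plan of proving a positive commutator
estimate. The proof given there, which to our knowledge is the only earlier
one, first conjugates \eqref{eq:main} to a normal form by three paradifferential
and smoothing transformations. It then applies a G{\aa}rding inequality to a
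conjugate operator localized at high frequencies. Three observations make these
steps unnecessary.
\begin{itemize}
\item[(i)] A single explicit corrector turns the standing wave into a good
enough approximate solution. An $L^2$ estimate then controls the low modes, and
no normal form is needed.
\item[(ii)] The term coupling $u$ with $\bar u$ at high frequencies need not be
removed. For $s\ge1$ it is dominated, pointwise in $y$, by the positive
commutator.
\item[(iii)] If the packet has a very high frequency, the solution stays close
to the standing wave in $H^{s-\gamma}$, for any fixed small $\gamma>0$. This
suffices to neglect the dispersion. The conjugate operator then needs no
frequency cut-off, and its positivity reduces to a trigonometric inequality.
\end{itemize}

\smallskip
\noindent{\bf Related literature:}
For semilinear equations, growth from small data was proved by
Colliander-Keel-Staffilani-Takaoka-Tao \cite{CKSTT} for the cubic NLS on $\T^2$,
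and unbounded orbits were found by G\'erard-Grellier \cite{GG} for the Szeg\H{o}
equation; see also the recent preprint of Chen \cite{Chen} on unbounded orbits
of the cubic NLS. In the quasilinear setting,
Langella-Maspero-Murgante-Terracina \cite{LMMT} carried the method of \cite{MM}
over to gravity water waves with constant vorticity, and
Cacchi\`o-Giuliani-Iandoli-Scandone \cite{CGIS} realized the mechanism of
\cite{CKSTT} in a quasilinear NLS on $\T^2$. Both works use normal forms and
paradifferential calculus.

Several ideas used below are classical. Positive commutators go back to Mourre
\cite{Mourre}, and Maspero \cite{Mas} applied them to the growth of Sobolev norms
in linear equations. The amplification of short waves at a hyperbolic stagnation
point is familiar in hydrodynamics \cite{FV,LH}. Observation (ii) is an
elementary instance of the regularity threshold in radial point estimates, see
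e.g.\ Vasy \cite{Vasy}. Lemma \ref{lem:leibniz} is a commutator expansion of
Kato-Ponce type \cite{KP}. None of these results is assumed: everything we need
is proved here.

\subsection{Scheme of the proof}

\noindent{\bf Step 1: a weighted energy identity.}
In Section \ref{sec:setting} we rescale the equation and pass to the moving
frame, calling $v$ the new unknown. We compute the time derivative of
$\int a\,|\la D\ra^rv|^2$ for an arbitrary weight $a(y)$. The choice $a=1$ gives
the usual energy estimate, hence the local existence theory.

\smallskip
\noindent{\bf Step 2: control of the standing wave.}
In Section \ref{sec:control} we show that $v$ stays close to $2\cos y$ in
$H^{s-\gamma}$ for a logarithmically long time. The distance is small in $L^2$,
by comparison with the approximate solution, and is not too large in
$H^{s-\gamma/2}$, by the energy estimate. We interpolate between the two bounds.

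\smallskip
\noindent{\bf Step 3: growth of Sobolev norms.}
In Section \ref{sec:instability} we use the identity of Step 1 again, now with
$a=-\sin2y$ and $r=s$. By Step 2, the resulting functional $\cA$ satisfies
$\cA'\ge\cA$ up to a small error. As $\cA\le\norm u_s^2$, it only remains to
choose a datum for which $\cA(0)$ exceeds that error.

\section{Functional setting}\label{sec:setting}

\noindent{\bf Notation.}
Integrals over $\T$ are taken with respect to the normalized measure
$\di y/2\pi$, and $\la f,g\ra:=\int f\bar g$. The Fourier multiplier with symbol
$\la k\ra^r$ is denoted by $\la D\ra^r$.

\smallskip
\noindent{\bf Parameters.}
Given $\alpha,s,s_0$ as in Theorem \ref{thm:main}, we fix $\gamma>0$ so small
that
\begin{equation}\label{parameters}
2\gamma\le1-\alpha,\qquad\sigma:=s-\gamma>\tfrac32+\gamma,\qquad\sigma\ge s_0 .
\end{equation}
By the Cauchy-Schwarz inequality,
\begin{equation}\label{sobolev}
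\norm f_{C^1}\lesssim\sum_{k}\la k\ra^{1+\gamma}|f_k|\lesssim\norm f_\sigma .
\end{equation}
Constants, whether written as $C$ or hidden in $\lesssim$ and $O(\cdot)$, may
depend on $\alpha,s,\gamma$ and on the Sobolev index under consideration. They
never depend on time, on the solution, or on the parameter $\e\in(0,1)$
introduced next.

\smallskip
\noindent{\bf The rescaled equation.}
We write
\begin{equation}\label{scaling}
u(t,x)=\e\,e^{-\im t}\,v(\tau,y),\qquad\tau:=\e^2t,\qquad y:=x+\e^2t .
\end{equation}
Then $\norm{u(t)}_r=\e\norm{v(\tau)}_r$ for every $r$, and \eqref{eq:main} is
equivalent to
\begin{equation}\label{eq:v}
\pa_\tau v=-\im\e^{-2}Lv+(|v|^2-1)v_y,\qquad L:=|D|^\alpha-1 .
\end{equation}

\subsection{A Leibniz rule}

The following is the only estimate of the nonlinearity in high norms that we
shall use.

\begin{lemma}[Leibniz rule]\label{lem:leibniz}
Let $r\ge\sigma$, $v\in C^\infty(\T)$ and $z:=\la D\ra^rv$. Then
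\begin{equation}\label{leibniz}
\la D\ra^r(|v|^2v_y)=|v|^2z_y+r(|v|^2)_y\,z+\bar vv_y\,z+vv_y\,\bar z+E,
\qquad\norm E_0\lesssim\norm v_\sigma^2\norm v_{r-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Put $m(j):=\la j\ra^r$ and $k:=k_1+k_2+k_3$. In Fourier series,
$E=\im\sum p\;v_{k_1}(\bar v)_{k_2}v_{k_3}e^{\im ky}$, where
\[
p=k_3\big(m(k)-m(k_1)-m(k_2)-m(k_3)\big)-r(k_1+k_2)\,m(k_3).
\]
Let $M\ge\mu$ be the two largest among $\la k_1\ra,\la k_2\ra,\la k_3\ra$. We
claim that
\begin{equation}\label{symbol}
|p|\lesssim M^{r-1}\mu^2+M\mu^r .
\end{equation}
If $M\le4\mu$, then $|p|\lesssim M^{r+1}\lesssim M\mu^r$. If $M>4\mu$, let $j$ be
the index with $|k_j|=M$ and put $h:=k-k_j$. As $|h|\le2\mu<M/2$, Taylor's
formula gives
\[
m(k)=m(k_j)\Big(1+\frac h{k_j}\Big)^r
=m(k_j)+\frac{rh}{k_j}\,m(k_j)+O(M^{r-2}\mu^2).
\]
For $j=3$ this yields
$k_3(m(k)-m(k_3))-r(k_1+k_2)m(k_3)=O(M^{r-1}\mu^2)$. For $j=1,2$ we have
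$|k_3|\le\mu$, and it yields $k_3(m(k)-m(k_j))=O(M^{r-1}\mu^2)$. In either case
the other terms of $p$ are $O(M\mu^r)$. This proves \eqref{symbol}.

Since $\mu\le M$ and $\gamma\le1\le r-\gamma$, it follows that
$|p|\lesssim M^{r-\gamma}\mu^{1+\gamma}$. We now apply Young's inequality
$\ell^2*\ell^1*\ell^1\subset\ell^2$, placing the factor of highest frequency in
$\ell^2$ and bounding the other two by \eqref{sobolev}.
\end{proof}

\subsection{Weighted energies and local existence}

\begin{lemma}[Weighted energy identity]\label{lem:identity}
Let $v$ be a smooth solution of \eqref{eq:v}, let $r\ge\sigma$, and let $z,E$ be
as in Lemma \ref{lem:leibniz}. For every real function $a\in C^\infty(\T)$,
\begin{equation}\label{identity}
\begin{aligned}
\frac{\di}{\di\tau}\int a|z|^2
={}&\int\Big(2ra\,(|v|^2)_y-a_y\,(|v|^2-1)\Big)|z|^2+2\Re\int a\,vv_y\,\bar z^2\\
&+2\Re\la E,az\ra+\e^{-2}\la\im[L,a]z,z\ra .
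\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{energy}
\frac{\di}{\di\tau}\norm v_r^2\le C\norm v_\sigma^2\norm v_r^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:v} and \eqref{leibniz},
\[
\pa_\tau z=-\im\e^{-2}Lz+(|v|^2-1)z_y+r(|v|^2)_y\,z+\bar vv_y\,z+vv_y\,\bar z+E .
\]
We insert this in $\frac{\di}{\di\tau}\int a|z|^2=2\Re\la\pa_\tau z,az\ra$. The
first term gives the commutator, because $L$ is self-adjoint. After an
integration by parts, the second gives
$-\int\big(a_y(|v|^2-1)+a(|v|^2)_y\big)|z|^2$. The fourth gives
$\int a(|v|^2)_y|z|^2$, which cancels the last part of the second. The other
three terms appear in \eqref{identity} as they are.

For \eqref{energy} take $a=1$, so that the commutator vanishes, and use
\eqref{sobolev} and the bound on $E$.
\end{proof}

\begin{lemma}[Local existence]\label{lem:local}
Every $v(0)\in C^\infty(\T)$ is the initial value of a smooth solution of
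\eqref{eq:v} on an interval $[0,\tau_{\max})$, where either $\tau_{\max}=\infty$
or $\norm{v(\tau)}_\sigma$ is unbounded on $[0,\tau_{\max})$.
\end{lemma}

\begin{proof}
Let $\Pi_n$ be the projector on the modes $|k|\le n$, and solve the ordinary
differential equation
\[
\pa_\tau v^n=-\im\e^{-2}Lv^n+\Pi_n\big((|v^n|^2-1)v^n_y\big),\qquad
v^n(0)=\Pi_nv(0),
\]
in the range of $\Pi_n$. The projector disappears when we pair with
$\la D\ra^{2r}v^n$, so $v^n$ satisfies \eqref{energy} uniformly in $n$. The case
$r=\sigma$ bounds $\norm{v^n}_\sigma$ on a time interval of length
$c(1+\norm{v(0)}_\sigma)^{-2}$, with $c>0$ a constant. On the same interval
Gronwall's lemma bounds $v^n$ in every $H^r$, and the equation then bounds
$\pa_\tau v^n$ in every $H^r$, uniformly in $n$. By the Arzel\`a-Ascoli theorem a
subsequence converges to a smooth solution. We restart from the endpoint of the
interval and iterate. The lengths of the successive intervals can have a finite
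sum only if $\norm v_\sigma$ is unbounded.
\end{proof}

From now on $v$ denotes the solution given by this lemma.

\section{Long-time control of the standing wave}\label{sec:control}

In the variables \eqref{scaling} the standing wave is
\[
\phi(y):=2\cos y .
\]
It satisfies $L\phi=0$ and
$(\phi^2-1)\phi_y=-2\sin y\,(4\cos^2y-1)=-2\sin3y$. To cancel this last term we
set
\[
V(y):=\phi(y)+\frac{2\im\e^2}{3^\alpha-1}\sin3y ,
\]
so that $-\im\e^{-2}LV=2\sin3y$. Thus $V$ is a stationary solution of
\eqref{eq:v} up to the error
\begin{equation}\label{residual}
f:=-\im\e^{-2}LV+(|V|^2-1)V_y=(|V|^2-1)V_y-(\phi^2-1)\phi_y,\qquad
\norm f_0\lesssim\e^2 .
\end{equation}
The next result makes no assumption on the size of $\norm{v(0)}_s$.

\begin{proposition}[Bootstrap]\label{prop:control}
Let $\rho:=s-\frac\gamma2$. There is $b\in(0,1)$ such that the following holds
for all sufficiently small $\e$. If $v(0)$ is smooth and
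\begin{equation}\label{data}
\norm{v(0)-\phi}_\rho\le\e^2 ,
\end{equation}
then $\tau_{\max}>\tau_\e:=b\log\e^{-1}$ and
\begin{equation}\label{close}
\norm{v(\tau)-\phi}_\sigma\le\e^b\qquad\text{for all }0\le\tau\le\tau_\e .
\end{equation}
\end{proposition}

\begin{proof}
Consider any time interval, starting at $0$, on which
$\norm{v-\phi}_\sigma\le1$. There $\norm v_{C^1}\lesssim\norm v_\sigma\lesssim1$.
The difference $w:=v-V$ solves
\[
\pa_\tau w=-\im\e^{-2}Lw+(|v|^2-1)w_y+(|v|^2-|V|^2)V_y+f .
\]
Integrating by parts, and using $\big||v|^2-|V|^2\big|\lesssim|w|$ and
\eqref{residual}, we get
\[
\frac{\di}{\di\tau}\norm w_0^2
=-\int(|v|^2)_y|w|^2+2\Re\big\la(|v|^2-|V|^2)V_y+f,\,w\big\ra
\le C\norm w_0^2+C\e^4 .
\]
Both $\norm{w(0)}_0$ and $\norm{V-\phi}_0$ are $O(\e^2)$, and
$\norm{v(0)}_\rho\lesssim1$. Gronwall's lemma, applied to the last inequality
and to \eqref{energy} with $r=\rho$, gives
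\[
\norm{v-\phi}_0\le C\e^2e^{C\tau},\qquad\norm{v-\phi}_\rho\le Ce^{C\tau}.
\]
By interpolation, with $\beta:=2(1-\sigma/\rho)\in(0,1)$ and some constant
$C_0\ge1$,
\[
\norm{v-\phi}_\sigma
\le\norm{v-\phi}_0^{1-\sigma/\rho}\norm{v-\phi}_\rho^{\sigma/\rho}
\le C_0\,\e^\beta e^{C_0\tau}.
\]
Choose $b:=\beta/(C_0+2)$. For $\tau\le\tau_\e$ the right hand side is at most
$C_0\e^{2b}$, which is less than $\e^b<1$ if $\e$ is small. Since
$\norm{v(0)-\phi}_\sigma<1$, continuity shows that $\norm{v-\phi}_\sigma$ cannot
reach the value $1$ on $[0,\tau_\e]\cap[0,\tau_{\max})$. Lemma \ref{lem:local}
then gives $\tau_{\max}>\tau_\e$, and \eqref{close} follows.
\end{proof}

\section{Instability via a positive commutator}\label{sec:instability}

\subsection{The Mourre weight}

We now fix
\begin{equation}\label{functional}
a(y):=-\sin2y,\qquad z:=\la D\ra^sv,\qquad\cA(\tau):=\e^2\int a\,|z|^2 .
\end{equation}
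Since $|a|\le1$, we have $\cA\le\e^2\norm z_0^2=\norm u_s^2$.

\begin{lemma}\label{lem:weight}
The weight $a$ has the following properties.
\begin{itemize}
\item[(i)] {\bf Positivity:} at every point of $\T$,
\[
2sa\,(\phi^2)_y-a_y\,(\phi^2-1)-2|a\,\phi\,\phi_y|\ge2 .
\]
\item[(ii)] {\bf Dispersion:} for every $v\in C^\infty(\T)$,
\[
\big|\la\im[L,a]z,z\ra\big|\lesssim\norm v_\sigma\norm{v-\phi}_\sigma .
\]
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ We have $\phi^2-1=1+2\cos2y$ and $2\phi\phi_y=(\phi^2)_y=-4\sin2y$. As
$s\ge1$, the left hand side equals
\[
(8s-4)\sin^22y+4\cos^22y+2\cos2y\ \ge\ 4+2\cos2y\ \ge\ 2 .
\]

$(ii)$ Writing $a=\frac\im2(e^{2\im y}-e^{-2\im y})$, we find
\[
\la\im[L,a]z,z\ra
=-\sum_{k\in\Z}\big(|k+2|^\alpha-|k|^\alpha\big)\Re\big(z_k\,\overline{z_{k+2}}\big).
\]
The term $k=-1$ vanishes. For the others we use \eqref{parameters} to bound
\[
\big||k+2|^\alpha-|k|^\alpha\big|\lesssim\la k\ra^{\alpha-1}
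\lesssim\la k\ra^{-\gamma}\la k+2\ra^{-\gamma},
\]
and obtain
\[
\big|\la\im[L,a]z,z\ra\big|
\lesssim\sum_{k\ne-1}\la k\ra^\sigma|v_k|\;\la k+2\ra^\sigma|v_{k+2}| .
\]
If $k\neq-1$, at least one of the indices $k$, $k+2$ lies outside $\{-1,1\}$, and
at such an index $v$ and $v-\phi$ have the same Fourier coefficient. The
Cauchy-Schwarz inequality concludes the proof.
\end{proof}

\subsection{Growth of Sobolev norms}

\begin{lemma}\label{lem:virial}
There is a constant $C_1$ such that, for all sufficiently small $\e$, every
solution as in Proposition \ref{prop:control} satisfies
\begin{equation}\label{virial}
\frac{\di}{\di\tau}\cA\ge\cA-C_1\e^b\qquad\text{on }[0,\tau_\e].
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{identity} with $r=s$. By \eqref{close} and \eqref{sobolev},
$\norm{v-\phi}_{C^1}\lesssim\e^b$. For small $\e$, Lemma \ref{lem:weight}$(i)$
therefore implies
\[
2sa\,(|v|^2)_y-a_y\,(|v|^2-1)-2|a\,v\,v_y|\ge\tfrac32 ,
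\]
so the first two terms on the right of \eqref{identity} add up to at least
$\frac32\norm z_0^2$. Since $s-\gamma=\sigma$, Lemma \ref{lem:leibniz} gives
$\norm E_0\lesssim\norm v_\sigma^3\lesssim1$. Hence the third term is at least
$-\frac12\norm z_0^2-C$. By Lemma \ref{lem:weight}$(ii)$ and \eqref{close}, the
fourth is at least $-C\e^{b-2}$. Multiplying by $\e^2$, we conclude that
\[
\frac{\di}{\di\tau}\cA\ge\e^2\norm z_0^2-C\e^2-C\e^b\ge\cA-C_1\e^b .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:growth}
Let $\theta:=b/4$ and $T:=b\,\e^{-2}\log\e^{-1}$. For all sufficiently small
$\e$, equation \eqref{eq:main} has a smooth solution on $[0,T]$ such that
\begin{equation}\label{growth}
\norm{u(0)}_s\le2\e^\theta,\qquad
\norm{u(t)}_{s_0}\le2\e,\qquad
\norm{u(t)}_s\ge\tfrac12\,\e^\theta e^{\e^2t/2}\qquad(0\le t\le T).
\end{equation}
In particular $\norm{u(T)}_s\ge\frac12\e^{-\theta}$.
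\end{proposition}

\begin{proof}
For an integer $N\ge4$ take the four-mode datum
\[
v(0):=\phi+\e^{\theta-1}\la D\ra^{-s}g,\qquad g(y):=e^{\im Ny}\big(1+\im e^{2\im y}\big).
\]
Then $\norm{v(0)-\phi}_\rho\le\sqrt2\,\e^{\theta-1}N^{-\gamma/2}$, and we choose
$N=N(\e)$ so large that \eqref{data} holds. By Proposition \ref{prop:control},
$v$ exists on $[0,\tau_\e]$, so \eqref{scaling} defines a smooth solution $u$ of
\eqref{eq:main} on $[0,T]$. The first two bounds in \eqref{growth} follow from
\[
\norm{u(0)}_s^2=2\e^2+2\e^{2\theta},\qquad
\norm{u(t)}_{s_0}\le\e\norm{v(\tau)}_\sigma\le\e\,(\sqrt2+\e^b).
\]

To prove the third, we compute $\cA(0)$ from $\e z(0)=\e\phi+\e^\theta g$. We
have $\int a\phi^2=0$, because $a$ is odd and $\phi$ is even. Also
$\la a\phi,g\ra=0$, because $a\phi$ only contains modes $|k|\le3$. Finally
$|g|^2=2-2\sin2y$, so $\int a|g|^2=1$. Therefore $\cA(0)=\e^{2\theta}=\e^{b/2}$.
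Integrating \eqref{virial} we obtain, for small $\e$,
\[
\norm{u(t)}_s^2\ge\cA(\tau)\ge e^\tau\big(\e^{b/2}-C_1\e^b\big)
\ge\tfrac14\,\e^{2\theta}e^{\e^2t}.
\]
The last assertion follows since $e^{\e^2T}=\e^{-4\theta}$.
\end{proof}

\subsection{Conclusion and proof of Theorem \ref{thm:main}}

Given $\delta$ and $K$, apply Proposition \ref{prop:growth} with $\e$ so small
that $2\e^\theta\le\min(\delta,K^{-1})$. Then $\norm{u(0)}_s\le\delta$,
$\norm{u(T)}_s\ge\frac12\e^{-\theta}\ge K$, and
$\norm{u(t)}_{s_0}\le2\e\le2\delta$ for all $t\in[0,T]$.\qed

\end{document}
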